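\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defn}[lemma]{Definition}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\DeclareMathOperator{\Pic}{Pic}

\numberwithin{equation}{section}

\title[On the reduction type of hyperelliptic curves of genus $3$]{On the reduction type of hyperelliptic curves of genus $3$: a proof by counting roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the criterion of Lorenzo Garc\'ia for the stable reduction of a genus $3$ hyperelliptic curve whose jacobian has potentially good reduction. The criterion is stated in terms of the discriminant and an invariant of degree $20$. We attach a disc to each component of the special fiber and count how the eight branch points can lie with respect to these discs. Neither theta constants nor the theory of cluster pictures are needed.

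The proof covers every residue characteristic other than $2$. In characteristics $3$ and $5$ the degree $20$ invariant has to be divided by $720$, and we show that the criterion fails otherwise.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

Let $K$ be a field with a discrete valuation $v$, valuation ring $\Oc$, uniformizer $\pi$ and residue field $k$ of characteristic $p\neq2$. An elliptic curve over $K$ has potentially good reduction exactly when $v(j)\geq0$. The reason can be seen on a Legendre equation $y^2=x(x-1)(x-\lambda)$, for which
$$
j=2^8\frac{(\lambda^2-\lambda+1)^3}{\lambda^2(\lambda-1)^2}.
$$
The reduction is potentially good when the branch points $0,1,\lambda,\infty$ stay distinct modulo $\pi$, and the formula for $j$ detects whether they do. Criteria in higher genus have the same two halves. One has to know which branch points collide for each type of reduction, and one needs invariants that detect these collisions.

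\subsection{Genus $2$ curves}
Liu \cite[Thm.~1]{Liu} determined the stable reduction of any genus $2$ curve from its Igusa invariants. If the jacobian has potentially good reduction, only two of the seven types remain: a smooth curve, and two elliptic curves meeting at a point.

\subsection{Genus $3$ curves}
For hyperelliptic curves of genus $3$, potentially good reduction is characterized by means of the discriminant $D$ in \cite[Cor.~3.18]{LLLR}. Lorenzo Garc\'ia \cite[Thm.~6.5]{LG} proved that, when the jacobian has potentially good reduction, one more invariant $I_{20}$ distinguishes the two possible types of bad reduction. This is the result we prove again here, as Theorem~\ref{redtype}. The formulas of \cite[Sec.~4]{LG} relating Shioda and Tsuyumine invariants are a separate matter, which we neither use nor revisit.

The hard step in \cite{LG} is to go from the type of reduction to an equation whose roots collide in a known way \cite[Prop.~6.2]{LG}. That step uses algebraic theta constants, their possible vanishing patterns on abelian threefolds, and Takase's formula, which gives a system of relations among the valuations of $21$ differences of roots. Another route is the theory of cluster pictures of Dokchitser, Dokchitser, Maistret and Morgan \cite{DDMM}, which rests on the construction of a semistable model from an arbitrary configuration of roots. Cowland Kellock \cite{CK} uses this theory to recover the dual graph in any genus from a different list of invariants.

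We construct no model. We start from the stable one and look only at the generic points of its special fiber. Each of them defines a disc, and a component of genus $g$ forces the roots to spread over at least $2g+2$ directions around its disc. As there are only eight roots, the required equation can then be read off.

The description of components by discs is classical, see \cite{Bosch} and \cite{DDMM}. So is the behavior of the hyperelliptic involution on a stable curve, see \cite{CH} and the recent account \cite{Schwegele}. We prove the little that we need of both. The evaluation of $I_{20}$ at a form with a triple root comes from \cite{LG}. What we add is the count in Proposition~\ref{patterns}, which replaces the theta constants, and an auxiliary invariant $H_8$ built on the model of $I_{20}$, which removes any appeal to geometric invariant theory.

\subsection{Outline}
In Section~\ref{Sec:Inv} we define the invariants and evaluate them on three kinds of binary octics. In Section~\ref{Sec:Discs} we show that each type of stable reduction gives an equation of one of these kinds. The criterion follows in Section~\ref{Sec:RedType}, together with a variant that does not involve Shioda invariants.

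\section{Invariants of binary octics}\label{Sec:Inv}

A genus $3$ hyperelliptic curve is given by $C:\,y^2=f(x,1)$, where
$$
f(x,z)=\prod_{i=1}^8(\beta_ix-\alpha_iz)
$$
is a binary octic with distinct roots $(\alpha_i:\beta_i)\in\PP^1(\bar K)$. An \emph{invariant} is a homogeneous $\operatorname{SL}_2$-invariant polynomial of positive degree in the coefficients of $f$. For an integral form or polynomial, a bar denotes reduction modulo $\pi$.

\subsection{Three invariants}
Put $(ij)=\beta_j\alpha_i-\beta_i\alpha_j$. For disjoint subsets $A,B$ of $\{1,\dots,8\}$ write
$$
(A)=\prod_{i,j\in A,\ i<j}(ij),\qquad (A,B)=\prod_{i\in A,\ j\in B}(ij).
$$
We define
$$
D=\prod_{i<j}(ij)^2,\qquad
I_{20}^*=\sum_{T}(T^c)^2\,(T,T^c)^4,\qquad
H_8=\sum_{\{A,B\}}(A,B)^2\,(A\cup B,R)\,(R)^2.
$$
Here $T$ runs over the subsets with three elements and $T^c$ is its complement, while $\{A,B\}$ runs over the unordered pairs of disjoint subsets with three elements and $R=(A\cup B)^c$.

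These expressions are symmetric in the eight pairs $(\alpha_i,\beta_i)$. They are homogeneous in each pair, of degrees $14$, $20$ and $8$ respectively. Hence they are polynomials over $\Z$ of those degrees in the coefficients of $f$. They are invariants because the brackets $(ij)$ are $\operatorname{SL}_2$-invariant.

The invariant $I_{20}$ of \cite{LG} is the sum over all of $S_8$ of the permuted copies of the term $T=\{1,2,3\}$. Each $T$ occurs there $3!\cdot5!$ times, so
\begin{equation}\label{eq:720}
I_{20}=720\cdot I_{20}^*.
\end{equation}

If $f\in\Oc[x,z]$ is primitive, we call the list of multiplicities of the roots of $\bar f$ the \emph{pattern} of $f$.

\begin{lemma}\label{values}
Let $f\in\Oc[x,z]$ be a primitive binary octic.
\begin{enumerate}
\item[(i)] If its pattern is $(1,\dots,1)$, then $D(f)$ is a unit.
\item[(ii)] If its pattern is $(3,1,1,1,1,1)$, then $I_{20}^*(f)$ is a unit and $D(f)$ is not.
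\item[(iii)] If its pattern is $(3,3,1,1)$, then $H_8(f)$ is a unit, and $D(f)$ and $I_{20}^*(f)$ are not.
\end{enumerate}
\end{lemma}

\begin{proof}
After extending $K$, Gauss's lemma lets us take all the linear factors of $f$ integral and primitive. Then $(ij)\in\Oc$, and it is a non-unit exactly when the roots $i$ and $j$ have the same reduction. So a product of brackets is a unit if and only if it omits all such pairs.

The product $D$ omits no pair. The term $T$ of $I_{20}^*$ omits exactly the pairs inside $T$. Thus one term is a unit in case (ii), the one where $T$ indexes the triple root, and none is in case (iii). The term $\{A,B\}$ of $H_8$ omits exactly the pairs inside $A$ or inside $B$. Thus in case (iii) the only unit term is the one where $A$ and $B$ index the two triple roots.
\end{proof}

\subsection{Normalized valuations}\label{Sec:norm}
We keep the conventions of \cite{LG}. If $p\neq3,5,7$, let $Sh$ be the set of Shioda invariants $J_2,\dots,J_{10}$ of \cite{Shioda}. They have coefficients in $\Oc$, and $J_2,\dots,J_7$ form a homogeneous system of parameters (HSOP) over $\Oc$, see \cite[Sec.~3]{LLLR}. If $p=3,5,7$, let $Sh$ be an HSOP over $\Oc$. For an invariant $F$ put
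\begin{equation}\label{eq:vSh}
v_{Sh}(F)=\frac{v(F(f))}{\deg F}-\min_{J\in Sh}\frac{v(J(f))}{\deg J}.
\end{equation}
Replacing $f$ by $\lambda\cdot(f\circ M)$, with $\lambda\in K^*$ and $M\in\operatorname{GL}_2(K)$, multiplies every invariant of degree $d$ by $(\lambda(\det M)^4)^d$. So $v_{Sh}(F)$ does not depend on the equation of $C$.

By the definition of an HSOP, every invariant with coefficients in $\Z$ has a power in the ideal generated by $Sh$ over $\Oc$. We only use the following consequence:
\begin{itemize}
\item[$(*)$] if $f\in\Oc[x,z]$ and one of $D(f)$, $I_{20}^*(f)$, $H_8(f)$ is a unit, then some $J(f)$ with $J\in Sh$ is a unit, so the minimum in \eqref{eq:vSh} is $0$.
\end{itemize}

\section{From the special fiber to the roots}\label{Sec:Discs}

Passing to an extension of discretely valued fields changes neither the type of the stable reduction nor the sign of $v_{Sh}$. By the stable reduction theorem \cite[Cor.~2.7]{DM} we may therefore assume in this section that $K$ is complete, $k$ is algebraically closed, $v(\pi)=1$, the roots of $f$ lie in $\PP^1(K)$, and $C$ has a stable model $\Cc/\Oc$. Let $X$ be its special fiber. Since the stable model is unique \cite[Lem.~1.12]{DM}, the involution $\iota:(x,y)\mapsto(x,-y)$ extends to $\Cc$.

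The jacobian $\Pic^0(X)$ is an extension of the product of the jacobians of the normalized components of $X$ by a torus, whose dimension is the first Betti number of the dual graph \cite[9.2, Ex.~8]{BLR}. \emph{We assume that $\Pic^0(X)$ is an abelian variety.} So the dual graph is a tree, the components are smooth, $\Pic^0(X)$ is the product of their jacobians, and their genera add up to $3$.

\subsection{The disc of a component}

\begin{defn}
A disc is a set $\Delta=a+\pi^n\Oc$ with $a\in K$ and $n\in\Z$. Its directions are the discs $b+\pi^{n+1}\Oc$ with $b\in\Delta$, together with $\PP^1(K)\smallsetminus\Delta$. The weight of a direction is the number of roots of $f$ that it contains.
\end{defn}

The directions are the fibers of the reduction map $\PP^1(K)\to\PP^1(k)$ in the coordinate $t=(x-a)/\pi^n$. In particular their weights add up to $8$. Put
$$
f_\Delta(t,z)=\pi^{-m}f(az+\pi^nt,z),
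$$
with $m$ chosen to make $f_\Delta$ primitive. The pattern of $f_\Delta$ is the list of non-zero weights.

\begin{lemma}\label{disc}
To each component $\Gamma$ of $X$ one can attach a disc $\Delta$ so that one of the following holds:
\begin{enumerate}
\item[(a)] $\Gamma$ is rational and $\iota(\Gamma)\neq\Gamma$.
\item[(b)] $\iota$ restricts to a non-trivial automorphism of $\Gamma$, no other component has the disc $\Delta$, and exactly $2g(\Gamma)+2$ directions of $\Delta$ have odd weight.
\end{enumerate}
\end{lemma}

\begin{proof}
As $X$ is reduced, the local ring of $\Cc$ at the generic point of $\Gamma$ is a discrete valuation ring with uniformizer $\pi$. It gives a valuation $w:K(C)^*\to\Z$ extending $v$, with residue field $k(\Gamma)$. As $\Cc$ is separated, different components give different valuations.

The integers $w(x-a)$, for $a\in K$, are bounded above. Indeed, a sequence with $w(x-a_i)\to\infty$ would be a Cauchy sequence in $K$, and its limit $a$ would satisfy $w(x-a)=\infty$. Choose $a$ with $n=w(x-a)$ maximal, and put $\Delta=a+\pi^n\Oc$ and $t=(x-a)/\pi^n$. By maximality $w(t-c)=0$ for all $c\in\Oc$. So the residue $\bar t$ is not in $k$, and is therefore transcendental over $k$. It follows that
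$$
w\Bigl(\sum c_it^i\Bigr)=\min_i v(c_i)\qquad(c_i\in K).
$$
Thus the restriction $w_\Delta$ of $w$ to $K(x)$ is a Gauss valuation. It depends only on $\Delta$, and its residue field is $k(\bar t)$.

From $y^2=\pi^mf_\Delta(t,1)$ we get $m=2w(y)$, and $u=y/\pi^{m/2}$ satisfies $u^2=f_\Delta(t,1)$. Both $2$ and $f_\Delta(t,1)$ are units in the valuation ring $V$ of $w_\Delta$, so $V[u]$ is the integral closure of $V$ in $K(C)$. The extensions of $w_\Delta$ to $K(C)$ therefore correspond to the maximal ideals of
$$
V[u]/(\pi)=k(\bar t)[U]\big/\bigl(U^2-\bar f_\Delta(\bar t,1)\bigr),
$$
on which $\iota$ acts by $U\mapsto-U$.

If $\bar f_\Delta(\bar t,1)$ is a square, there are two maximal ideals. They have residue field $k(\bar t)$ and are exchanged by $\iota$, which gives (a). Otherwise the ring above is a field, so it is $k(\Gamma)$ and $w$ is the only extension of $w_\Delta$. Then $\Gamma$ is a double cover of $\PP^1_k$ with involution $\iota$, branched at the roots of odd multiplicity of the octic $\bar f_\Delta$. The Riemann--Hurwitz formula gives (b).
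\end{proof}

\begin{lemma}\label{types}
Every component of $X$ has positive genus and satisfies (b). So the list of genera of the components is $(3)$, $(2,1)$ or $(1,1,1)$.
\end{lemma}

\begin{proof}
This is clear if $X$ is irreducible. Otherwise the leaves of the dual tree have positive genus, by stability, so $\iota$ preserves each of them by Lemma~\ref{disc}. An automorphism of a finite tree that fixes all the leaves is the identity. Hence $\iota$ preserves every component and fixes every node, and (b) always holds. A rational component would contain at least three nodes, but a non-trivial automorphism of $\PP^1$ has at most two fixed points.
\end{proof}

\subsection{Counting roots}

\begin{proposition}\label{patterns}
According as the list of genera is $(3)$, $(2,1)$ or $(1,1,1)$, there is a disc $\Delta$ such that $f_\Delta$ has pattern $(1,\dots,1)$, $(3,1,1,1,1,1)$ or $(3,3,1,1)$.
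\end{proposition}

\begin{proof}
Let $\Delta_1,\Delta_2,\dots$ be the discs of the components. By (b) they are distinct, and each has at least four directions of non-zero weight. So \emph{the complement of any direction of any $\Delta_i$ contains at least three roots.}

For each pair $i\neq j$ choose a direction $S_{ij}$ of $\Delta_i$ and a direction $S_{ji}$ of $\Delta_j$ with
\begin{equation}\label{eq:cover}
S_{ij}\cup S_{ji}=\PP^1(K).
\end{equation}
This is possible because two discs are disjoint or nested. If they are disjoint, take their complements. If they are nested, take the complement of the smaller disc and the direction of the larger disc that contains the smaller one. Since $S_{ij}$ contains the complement of $S_{ji}$, it has weight at least $3$.

\emph{Genera $(3)$.} The disc $\Delta_1$ has eight directions of odd weight, so the pattern is $(1,\dots,1)$.

\emph{Genera $(2,1)$.} Let $\Delta_1$ be the disc of the genus $2$ component. Besides $S_{12}$, it has at least five directions of non-zero weight. As $3+5=8$, the pattern is $(3,1,1,1,1,1)$.

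\emph{Genera $(1,1,1)$.} Suppose that $S_{12}=S_{13}$, $S_{21}=S_{23}$ and $S_{31}=S_{32}$. By \eqref{eq:cover} the complements of these three directions are pairwise disjoint. Together they contain at least nine roots, which is absurd. So, after renumbering, $S_{12}\neq S_{13}$. Besides these two, $\Delta_1$ has at least two directions of non-zero weight. As $3+3+2=8$, the pattern is $(3,3,1,1)$.
\end{proof}

\section{The reduction type in terms of invariants}\label{Sec:RedType}

We return to an arbitrary discretely valued field $K$ with $p\neq2$. For $p\neq3,5$ we have $v_{Sh}(I_{20}^*)=v_{Sh}(I_{20})$ by \eqref{eq:720}, so the next statement is exactly \cite[Thm.~6.5]{LG}. For $p=3,5$ it is that theorem with $I_{20}$ correctly normalized, see Remark~\ref{small}.

\begin{theorem}[Lorenzo Garc\'ia]\label{redtype}
Let $C:\,y^2=f(x,1)$ be a genus $3$ hyperelliptic curve over $K$, and let $X/\bar k$ be the special fiber of its stable model. Assume that the jacobian of $X$ is an abelian variety. Then:
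\begin{itemize}
\item[(i)] $X$ is smooth, that is, $C$ has potentially good reduction, if and only if $v_{Sh}(D)=0$.
\item[(ii)] $X$ consists of an elliptic curve and a smooth genus $2$ curve meeting at one point if and only if $v_{Sh}(D)>0$ and $v_{Sh}(I_{20}^*)=0$.
\item[(iii)] $X$ is a chain of three elliptic curves if and only if $v_{Sh}(D)>0$ and $v_{Sh}(I_{20}^*)>0$.
\end{itemize}
In each case the jacobian of $X$ is the product of the jacobians of its components.
\end{theorem}

\begin{proof}
Extend $K$ as in Section~\ref{Sec:Discs}, where the last assertion was already noted. By Lemma~\ref{types}, $X$ has one of the three shapes in the statement. Compute $v_{Sh}$ on the form $f_\Delta$ given by Proposition~\ref{patterns}. By Lemma~\ref{values} one of $D$, $I_{20}^*$, $H_8$ is a unit at $f_\Delta$, so $(*)$ gives
$$
v_{Sh}(D)=\frac{v(D(f_\Delta))}{14},\qquad v_{Sh}(I_{20}^*)=\frac{v(I_{20}^*(f_\Delta))}{20}.
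$$
The three parts of Lemma~\ref{values} are now the three ``only if'' statements. The converses follow, because the three shapes are exhaustive and the three numerical conditions exclude each other.
\end{proof}

The same proof gives a test that is identical for all $p\neq2$ and does not require knowing an HSOP.

\begin{cor}\label{noShioda}
Under the hypotheses of Theorem~\ref{redtype}, put
$$
\mu_1=\frac{v(D(f))}{14},\qquad \mu_2=\frac{v(I_{20}^*(f))}{20},\qquad \mu_3=\frac{v(H_8(f))}{8}.
$$
The number of components of $X$ is the least $r$ such that $\mu_r=\min\{\mu_1,\mu_2,\mu_3\}$.
\end{cor}

\begin{proof}
A change of equation adds the same constant to all the $\mu_i$, so we may replace $f$ by the form $f_\Delta$ of Proposition~\ref{patterns}. Then all $\mu_i\geq0$. If $X$ has $r$ components, Lemma~\ref{values} says that $\mu_r=0$ and that $\mu_i>0$ for $i<r$.
\end{proof}

\begin{remark}\label{small}
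For $p=3,5$ the theorem is false with $I_{20}$ in place of $I_{20}^*$. Indeed, \eqref{eq:720} and the theorem show that every curve of type (ii) has $v_{Sh}(I_{20})=v(720)/20>0$. Such curves exist. Over $\Q_p$ take
$$
y^2=x(x^2-p^4)(x^5-x-1).
$$
The quintic has discriminant $19\cdot151$ and its roots are units. So the pattern is $(3,1,1,1,1,1)$, and the three congruent roots $0,\pm p^2$ are equidistant. Every disc that contains some but not all of the roots thus contains an odd number of them, and by \cite{DDMM} the jacobian has potentially good reduction. The curve is of type (ii) by Lemma~\ref{values} and Corollary~\ref{noShioda}.
\end{remark}

Jacobians with complex multiplication have potentially good reduction \cite{ST}. So Theorem~\ref{redtype} and Corollary~\ref{noShioda} apply to CM curves at every odd prime, as in \cite[Cor.~6.6]{LG}.

\begin{example}
Consider the CM curve $y^2=x^7+1786x^5+44441x^3+278179x$ from \cite{Weng}, which is treated in \cite[Ex.~6.8]{LG}. Its octic satisfies
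$$
f\equiv x^3z(x^2-3z^2)(x^2-4z^2)\pmod{11},\qquad f\equiv xz(x^2+5z^2)^3\pmod 7.
$$
By Lemma~\ref{values} we have $\mu_1>\mu_2=0$ at $11$, and $\mu_1,\mu_2>\mu_3=0$ at $7$. So the stable reduction is the union of an elliptic curve and a genus $2$ curve at $11$, and a chain of three elliptic curves at $7$. This agrees with \cite{LG}, and no HSOP in characteristic $7$ has been used.
\end{example}

\begin{thebibliography}{DDMM23}

\bibitem[Bos80]{Bosch}
S.~Bosch.
Formelle Standardmodelle hyperelliptischer Kurven.
\emph{Math. Ann.}, 251:19--42, 1980.

\bibitem[BLR90]{BLR}
S.~Bosch, W.~L\"utkebohmert, and M.~Raynaud.
\emph{N\'eron models}.
Springer, 1990.

\bibitem[CH88]{CH}
M.~Cornalba and J.~Harris.
Divisor classes associated to families of stable varieties, with applications to the moduli space of curves.
\emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 21:455--475, 1988.

\bibitem[CK25]{CK}
L.~Cowland Kellock.
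Invariants recovering the reduction type of a hyperelliptic curve.
With an appendix by E.~Lorenzo Garc\'ia. arXiv:2502.08487, 2025.

\bibitem[DM69]{DM}
P.~Deligne and D.~Mumford.
The irreducibility of the space of curves of given genus.
\emph{Publ. Math. IH\'ES}, 36:75--109, 1969.

\bibitem[DDMM23]{DDMM}
T.~Dokchitser, V.~Dokchitser, C.~Maistret, and A.~Morgan.
Arithmetic of hyperelliptic curves over local fields.
\emph{Math. Ann.}, 385:1213--1322, 2023.

\bibitem[LLLR21]{LLLR}
R.~Lercier, Q.~Liu, E.~Lorenzo Garc\'ia, and C.~Ritzenthaler.
Reduction type of smooth plane quartics.
\emph{Algebra Number Theory}, 15:1429--1468, 2021. arXiv:1803.05816. Statement numbers as cited in \cite{LG}.

\bibitem[LG22]{LG}
E.~Lorenzo Garc\'ia.
On different expressions for invariants of hyperelliptic curves of genus $3$.
\emph{J. Math. Soc. Japan}, 74(2):403--426, 2022. Statement numbers refer to arXiv:1907.05776.

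\bibitem[Sch26]{Schwegele}
M.~Schwegele.
Hyperelliptic stable curves.
arXiv:2606.29016, 2026.

\bibitem[ST68]{ST}
J.-P. Serre and J.~Tate.
Good reduction of abelian varieties.
\emph{Ann. of Math. (2)}, 88:492--517, 1968.

\bibitem[Shi67]{Shioda}
T.~Shioda.
On the graded ring of invariants of binary octavics.
\emph{Amer. J. Math.}, 89:1022--1046, 1967.

\bibitem[Wen01]{Weng}
A.~Weng.
A class of hyperelliptic CM-curves of genus three.
\emph{J. Ramanujan Math. Soc.}, 16:339--372, 2001.

\end{thebibliography}

\end{document}
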